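# An elementary proof of Ghazouani's theorem on the holonomy of branched affine structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazouani proved that a non-abelian representation of a closed surface group into $\mathrm{Aff}(\mathbb C)$ is the holonomy of a branched affine structure unless it is Euclidean of non-positive volume. We give a short proof using Dehn twists, slit gluings and Minkowski's theorem in the plane. The proof uses neither Ratner's theorem, nor a classification of orbit closures, nor Haupt's theorem on periods of abelian differentials. Haupt's theorem follows from the same argument.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g$, let $\Gamma=\pi_1\Sigma$, and let $\rho:\Gamma\to\mathrm{Aff}(\mathbb C)$ be a representation with linear part $\alpha:\Gamma\to\mathbb C^*$. A *developing map* for $\rho$ is a non-constant $\rho$-equivariant map $f:\widetilde\Sigma\to\mathbb C$ that is holomorphic for some complex structure on $\Sigma$ compatible with the orientation. If one exists, $\rho$ is the holonomy of a branched affine structure, and we call it *geometric*.

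We call $\rho$ *Euclidean* if $|\alpha|\equiv1$. Its *volume* is then
$$\operatorname{vol}(\rho)=\int_\Sigma F^*(dx\wedge dy),$$
where $F:\widetilde\Sigma\to\mathbb C$ is any piecewise smooth $\rho$-equivariant map. Two such maps are equivariantly homotopic along straight lines, so by Stokes' theorem the choice does not matter.

**Theorem.** *Let $g\ge2$.*

1. *Every non-Euclidean representation is geometric.*
2. *A Euclidean representation with $\alpha\not\equiv1$ is geometric if and only if its volume is positive.*

A non-abelian representation has $\alpha\not\equiv1$, so this contains Ghazouani's theorem [Gh, Theorems 1.4 and 6.1] in full.

**Previous work.** The case $\alpha\equiv1$ is Haupt's theorem [H]. Kapovich [K] reproved it for $g\ge3$ using Ratner's theorem, and Calsamiglia, Deroin and Francaviglia [CDF] gave an inductive proof in the spirit of Haupt's.

Ghazouani deduces the Theorem from a description of mapping class group orbit closures. He treats the linear part with Ratner's theorem, and the translation part with Jørgensen's inequality and a result of Beukers and Heckman on linear groups. Linear parts of order $2,3,4,6$ need a separate argument, which rests on Haupt's theorem and a normal form from [CDF]. Le Fils [LF2], building on [Gh], refined the result by prescribing the orders of the branch points. The introduction of [DT] gives a recent account of the subject.

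**What is new.** Our contribution is the proof. Beyond basic surface topology, it quotes only Minkowski's convex body theorem and the surjectivity of the mapping class group onto $\mathrm{Sp}(2g,\mathbb Z)$. Two points make it short.

- A single descent makes the area of every translation handle non-negative (Lemma 4). It works in every genus, whether or not the periods are discrete.
- Once a developing map is surjective and has a critical point, one can attach a handle with holonomy $(C,1)$ for any $C$ (Corollary 3).

No order of the linear part is exceptional. We neither use nor reprove the description of orbit closures in [Gh].

**Borrowed ideas.** The strategy of finding a simple representation in an orbit closure is that of [K], [Gh] and [LF2]. The slit gluings, and the scaling argument for part 1, appear in [Gh, §2.3 and §6.2]. Twisting along a curve whose holonomy is an irrational rotation is a standard device, used by Goldman [Go]. Changing the symplectic basis to improve the areas of handles goes back to Haupt; see [LF1, §4] for a halving argument in genus two.

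## 2. Conventions

View $\Sigma$ as a $4g$-gon whose positively oriented boundary reads $\prod_j[a_j,b_j]$, where $[a,b]=aba^{-1}b^{-1}$. We identify $\rho$ with the *list* of pairs
$$(A_1,B_1),\dots,(A_g,B_g),\qquad A_j=\rho(a_j),\quad B_j=\rho(b_j).$$
We also allow lists of length one, which are representations of the torus group.

Write $T_u$ for the translation by $u$, and put $\det(u,v)=\operatorname{Im}(\bar uv)$. A pair $(T_u,T_v)$ with $\det(u,v)>0$ is *positive*. It is geometric: the surface is $\mathbb C/(\mathbb Zu+\mathbb Zv)$ and the developing map is the identity.

Let $w_0=1,w_1,\dots,w_{4g}$ be the prefixes of the boundary word, and let $z\in\mathbb C$. For Euclidean $\rho$, choose $F$ to be affine on the sides of the polygon and to send its vertices to the points $\rho(w_k)z$. Stokes' theorem gives
$$\operatorname{vol}(\rho)=\frac12\sum_{k=1}^{4g}\det\big(\rho(w_{k-1})z,\ \rho(w_k)z\big).\tag{1}$$
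In particular, the volume is continuous in $\rho$.

A *change of marking* precomposes $\rho$ with the automorphism of $\Gamma$ induced by an orientation-preserving diffeomorphism fixing the base point. It preserves the volume and the property of being geometric. We use two kinds.

- **(M1)** Replace one pair $(A,B)$ by $(A,BA^n)$ or by $(AB^n,B)$, with $n\in\mathbb Z$, and leave the other pairs unchanged. These are powers of Dehn twists inside one handle.
- **(M2)** Make any symplectic change of the basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(\Sigma,\mathbb Z)$ [FM, Theorem 6.4]. If the change involves only $a_2,b_2,\dots,a_g,b_g$, it can be made to fix $a_1,b_1\in\Gamma$. To see this, realise it in genus $g-1$ by a diffeomorphism that is the identity on a disc, and attach the first handle in that disc.

Recall also that every primitive homology class belongs to a symplectic basis.

## 3. Three lemmas

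The first lemma is the Ehresmann–Thurston principle. For affine structures it can be proved by averaging.

**Lemma 1.** *The geometric representations form an open subset of $\mathrm{Hom}(\Gamma,\mathrm{Aff}(\mathbb C))$.*

*Proof.* Let $f$ be a developing map for $\rho$. Its critical set is discrete and $\Gamma$-invariant. Let $K\subset\widetilde\Sigma$ be a compact fundamental domain. Choose a smooth compactly supported function $\varphi\ge0$ that is positive on $K$ and constant near each critical point. After dividing it by the sum of its translates, we have $\sum_\gamma\varphi(\gamma^{-1}x)=1$. For any representation $\sigma$, put
$$f_\sigma(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}x)\;\sigma(\gamma)\big(f(\gamma^{-1}x)\big).$$
Affine maps preserve convex combinations, so $f_\sigma$ is $\sigma$-equivariant. Also $f_\rho=f$. Only finitely many terms are non-zero near $K$, so $f_\sigma\to f$ there in the $C^1$ topology as $\sigma\to\rho$.

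On a fixed neighbourhood of each critical point in $K$ the weights are constant. Since $f(\gamma^{-1}x)=\rho(\gamma)^{-1}f(x)$, on that neighbourhood $f_\sigma=cf+d$ for constants $c,d$, with $c\to1$ as $\sigma\to\rho$. On the rest of $K$, the Jacobian of $f_\sigma$ is positive when $\sigma$ is close to $\rho$.

For such $\sigma$, pull back the complex structure of $\mathbb C$ by $f_\sigma$, away from the critical points of $f$. The result is $\Gamma$-invariant. It agrees with the old structure near the critical points, so it extends over them. Thus $f_\sigma$ is a developing map. ∎

**Lemma 2.** *Let $f$ be a developing map for a list $L$.*

*(a) If a list $L'$ has a developing map $f'$ whose image meets that of $f$, then the concatenation $L,L'$ is geometric.*

*(b) Let $C\in\mathrm{Aff}(\mathbb C)$. If $f(y)=Cf(x)$ for two points $x,y$ in different orbits of the deck group, then the lists $(C,1),L$ and $L,(C,1)$ are geometric.*

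*In each case the new developing map has a critical point, and its image contains that of $f$.*

*Proof.* In (a), put $C=1$ and choose $x,y$ with $f'(y)=f(x)$. In (b), put $f'=f$. In both cases $f'(y)=Cf(x)$. Developing maps are open and have countably many critical values, so after a small perturbation we may assume that $x$ and $y$ are not critical.

Take disjoint small discs around the projections of $x$ and $y$ which the charts $Cf$ and $f'$ map bijectively onto the same round disc $D$. Slit both along the preimage of a segment in $D$, and glue the banks crosswise. The two discs become an annulus, namely the double cover of $D$ branched at the ends of the segment. We obtain a branched affine structure with two new branch points.

Topologically, we have attached a tube. The holonomy around the tube is trivial, and the germ of $f'$ near $y$ continues through the tube to the germ of $Cf$ near $x$. The lifted slits do not disconnect the old universal cover, so the continuation of $f$ to the new surface still takes every value that $f$ took.

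It remains to read the holonomy in standard generators. An isotopy of a surface starting at the identity lifts to an isotopy commuting with the deck group. Precomposing a developing map with it therefore does not change the list. By pushing points along paths, we may thus place $x$ and $y$ where we like before cutting. In (b), move $x$ first, and then move $y$ along a path avoiding the orbit of $x$.

In (a), place $x$ and $y$ at the base points of the two universal covers. The surgery is then the standard connected sum, whose list is $L,L'$.

In (b), place both points in one small disc at the initial corner of the fundamental polygon. The surgery replaces this disc by a one-holed torus. Take as its standard generators a loop $a$ that enters the tube at $y$ and leaves it at $x$, and a suitably oriented loop $b$ around the tube. Their holonomies are $C$ and $1$. The new commutator lies between the last and the first old ones in the cyclic boundary word, so it can be listed at either end. ∎

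**Corollary 3.** *Suppose that $L$ has a surjective developing map $f$ with a critical point. Then so does the list obtained by appending to $L$ a positive pair, or any pair $(C,1)$.*

*Proof.* For a positive pair, use Lemma 2(a). For $(C,1)$, choose distinct points $y,y'$ with $f(y)=f(y')$, so close to a critical point that they lie in different orbits. By surjectivity there is $x$ with $Cf(x)=f(y)$. At least one of $y,y'$ is outside the orbit of $x$, so Lemma 2(b) applies. ∎

The last lemma uses Minkowski's theorem: a compact convex subset of the plane that is symmetric about $0$ and has area at least $4s$ contains a non-zero vector of every lattice of covolume $s$.

**Lemma 4.** *Let $p:\mathbb Z^{2h}\to\mathbb C$ be a homomorphism. For a symplectic basis $a_1,b_1,\dots,a_h,b_h$, put*
$$u_j=p(a_j),\qquad v_j=p(b_j),\qquad s_j=\det(u_j,v_j).$$
*If $V=\sum_js_j>0$, then there is a symplectic basis in which all the $s_j$ are non-negative and still have sum $V$.*

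*Proof.* Suppose that some $s_j$ is negative. Renumber so that $s_1$ is the largest and $s_2<0$. Then $s_1\ge V/h$. Put
$$d=s_1-s_2>V/h,\qquad r=\sqrt{s_1|s_2|}\le d/2 .$$
The parallelogram
$$\{z:\ |\det(z,u_2)|\le r,\ \ |\det(z,v_2)|\le r\}$$
has area $4r^2/|s_2|=4s_1$. It therefore contains a non-zero vector of $\mathbb Zu_1+\mathbb Zv_1$, and hence a primitive one. After an $\mathrm{SL}(2,\mathbb Z)$ change of $(a_1,b_1)$, this vector is $u_1$.

The vector $u_1$ is not parallel to both $u_2$ and $v_2$. Replacing $(a_2,b_2)$ by $(b_2,-a_2)$ if necessary, we find that $\delta=\det(u_1,u_2)$ satisfies $0<|\delta|\le r\le d/2$. So far no $s_j$ has changed.

For $n\in\mathbb Z$, the substitution
$$b_1\mapsto b_1+na_2,\qquad b_2\mapsto b_2+na_1$$
is symplectic and replaces $(s_1,s_2)$ by $(s_1+n\delta,\ s_2-n\delta)$. Choose $n$ with $|d+2n\delta|\le|\delta|$. Then $s_1+s_2$ is unchanged, and $|s_1-s_2|$ falls from $d$ to at most $d/2$. Since
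$$2(s_1^2+s_2^2)=(s_1+s_2)^2+(s_1-s_2)^2,$$
the non-negative quantity $\sum_j s_j^2$ drops by at least $3d^2/8$. This exceeds the fixed positive number $3V^2/(8h^2)$. So the step can be repeated only finitely often, and in the end no $s_j$ is negative. ∎

## 4. Proof of the Theorem

### Non-Euclidean representations

The homomorphism $\ell=\log|\alpha|:H_1(\Sigma,\mathbb Z)\to\mathbb R$ is non-zero. By (M2) we may assume that $\ell(a_1)\neq0$. For each $j$ with $\ell(a_j)=0$, make the symplectic substitution $a_j\mapsto a_j+a_1$, $b_1\mapsto b_1-b_j$. Now $\ell(a_j)\ne0$ for every $j$.

Choose logarithms $u_j$ of $\alpha(a_j)$ and $v_j$ of $\alpha(b_j)$. Since $\operatorname{Re}u_j\ne0$, adding a suitable multiple of $2\pi i$ to $v_j$ makes $\det(u_j,v_j)>0$. Then $\exp$ is a developing map for the torus $\mathbb C/(\mathbb Zu_j+\mathbb Zv_j)$, with image $\mathbb C^*$ and holonomy
$$\big(z\mapsto\alpha(a_j)z,\ \ z\mapsto\alpha(b_j)z\big).$$
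Applying Lemma 2(a) repeatedly, we see that the representation $\rho_0$ defined by $\rho_0(\gamma)z=\alpha(\gamma)z$ is geometric.

The conjugates of $\rho$ by $z\mapsto\varepsilon z$ tend to $\rho_0$ as $\varepsilon\to0$. By Lemma 1 one of them is geometric. Dividing its developing map by $\varepsilon$ gives a developing map for $\rho$.

### Euclidean representations

The Jacobian of a developing map is positive outside a discrete set. Hence a geometric Euclidean representation has positive volume.

For the converse, fix $V>0$, and let $Z$ be the set of Euclidean representations of volume $V$ that are not geometric. This set is invariant under changes of marking, and it is closed by Lemma 1 and (1). Suppose that it contains some $\rho$ with $\alpha\not\equiv1$. We simplify $\rho$ in three steps without leaving $Z$, and then construct a developing map.

**Step 1: make the image of $\alpha$ finite and non-trivial.** Consider a pair $(A,B)$ that contains an irrational rotation. Replacing $A$ by $AB$ if necessary, we may assume that $A$ is one.

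The powers of $A$ are dense in the group of rotations about its centre. By (M1) and the closedness of $Z$, we may replace $B$ by $BR$, for any rotation $R$ about that centre. For $\theta\in(0,2\pi)$, let $B_\theta$ be the product $BR$ whose linear part is $e^{i\theta}$.

Let $R_\theta$ be the rotation about the centre of $B_\theta$ for which $A_\theta=AR_\theta$ is a translation. If $\theta/\pi$ is irrational, the same argument, using the powers of $B_\theta$, lets us replace $(A,B_\theta)$ by $(A_\theta,B_\theta)$.

This pair depends continuously on $\theta\in(0,2\pi)$. Letting $\theta\to\pi$, we may therefore replace $(A,B)$ by $(A_\pi,B_\pi)$, whose linear parts are $1$ and $-1$. The other pairs are unchanged. After doing this for every pair that contains an irrational rotation, $\alpha$ has finite non-trivial image.

**Step 2: put all the rotation in one generator.** The image of $\alpha$ is now cyclic and $H_1(\Sigma,\mathbb Z)$ is free. So $\alpha=\zeta^{m}$ for a root of unity $\zeta$ and a non-zero homomorphism $m:H_1(\Sigma,\mathbb Z)\to\mathbb Z$. By Poincaré duality, $m$ is a multiple of the intersection number with a primitive class. By (M2) we may take this class to be $b_1$.

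Now $A_1$ is a non-trivial rotation, and all the other generators act by translations. The surface relation reduces to $[A_1,B_1]=1$. A translation that commutes with a non-trivial rotation is trivial, so the list is
$$(A_1,1),\ (T_{u_2},T_{v_2}),\ \dots,\ (T_{u_g},T_{v_g}).$$
Taking $z$ in (1) to be the centre of $A_1$ gives $V=\sum_{j\ge2}\det(u_j,v_j)$.

**Step 3: simplify the translation pairs.** Apply Lemma 4 and (M2) to the pairs $2,\dots,g$. We may then assume that $\det(u_j,v_j)\ge0$ for all $j\ge2$ and, after renumbering, that $\det(u_2,v_2)>0$.

If $\det(u_j,v_j)=0$, then $u_j$ and $v_j$ lie on a real line through $0$. Run Euclid's algorithm on them, using (M1). It either reaches a pair of periods $(u,0)$ or converges to $(0,0)$. Since $Z$ is closed, in both cases we may assume that $B_j=1$.

Thus the second pair is positive, and each later pair is positive or of the form $(C,1)$.

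**Step 4: build the surface.** Start with the torus $\mathbb C/\Lambda$, where $\Lambda=\mathbb Zu_2+\mathbb Zv_2$, and the identity as developing map. Since $A_1$ is a non-trivial rotation, the map $x\mapsto A_1x-x$ is surjective. Choose $x$ so that $y=A_1x$ is not congruent to $x$ modulo $\Lambda$.

By Lemma 2(b), the list $(A_1,1),(T_{u_2},T_{v_2})$ has a surjective developing map with a critical point. By Corollary 3 we can append the remaining pairs one at a time. Hence $\rho$ is geometric, which contradicts $\rho\in Z$. This proves the Theorem. ∎

## 5. Haupt's theorem as a by-product

The same lemmas settle the remaining case $\alpha\equiv1$. This section is not needed for the Theorem.

**Corollary 5** (Haupt). *Let $g\ge2$, and let $\rho$ be a representation by translations, of volume $V$. Then $\rho$ is geometric if and only if $V>0$ and $\rho(\Gamma)$ is not a lattice of covolume $V$.*

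*Proof.* We have seen that $V>0$ is necessary. If $\rho(\Gamma)$ were a lattice of covolume $V$, a developing map would induce a holomorphic map of degree one from $\Sigma$ to a torus. This is impossible for $g\ge2$.

Conversely, suppose that $\rho$ satisfies both conditions and lies in $Z$. By Lemma 4 we may assume that $s_1\ge s_2\ge\dots\ge s_g\ge0$, so $s_1>0$. By Step 3 and Corollary 3, it suffices to arrange that the first two pairs have a surjective developing map with a critical point. If $s_2>0$, Lemma 2(a) provides one.

Otherwise $\Lambda=\mathbb Zu_1+\mathbb Zv_1$ has covolume $V$. Hence some other pair, say the second, has a period outside $\Lambda$. If Euclid's algorithm terminates on this pair, it gives periods $(u,0)$ with $u\notin\Lambda$.

If it does not terminate, it gives periods $(u^{(n)},v^{(n)})\to(0,0)$ on a fixed real line, with $v^{(n)}\neq0$. Choose $u\notin\Lambda$ on that line. Adding suitable multiples of $v^{(n)}$ to $u^{(n)}$ makes the limit $(u,0)$.

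In both cases we may replace the second pair by $(T_u,1)$ without leaving $Z$. Lemma 2(b) then applies to $\mathbb C/\Lambda$, with $x=0$ and $y=u$. ∎
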